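# Quantum key distribution over the quiet modes of multicore fiber

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that intercore Raman noise, which caps the data power that can accompany quantum key distribution (QKD) in multicore fiber, can be partly cancelled from the fiber ends. In a uniform fiber, passive mode mixing at the terminals triples the tolerable power of co-propagating data at nearby wavelengths and more than doubles that of counter-propagating data. The gain applies to any QKD protocol and costs no data modes. For equally loaded modes, we prove that it is optimal. All results are analytical.

## 1. Introduction

QKD is far cheaper to deploy when it can share fiber with ordinary traffic. The main obstacle is spontaneous Raman scattering of the data light, which reaches the quantum wavelength and cannot be filtered out there.

Multicore fiber (MCF) eases the problem by giving the quantum signal its own core. Dynes et al. demonstrated this over 53 km of 7-core fiber, and their simulation predicted key generation with about 1 W of data in each direction [1]. Later experiments reached 11.2 Tb/s over 1 km [2] and more than 100 Tb/s over 25.2 km of installed fiber [3,4]. Coupled-power models now predict the noise in the quantum core [5–7], and the largest noise that any protocol can tolerate is known [8]. Together these appear to fix the maximum data power for a given fiber and channel allocation.

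These studies of MCF all launch and detect light core by core. Mixing modes to remove interference is an old idea. It underlies adaptive noise cancelling [9], the protection of quantum states from correlated noise [10], crosstalk compensation for continuous variables [11,12], zero-forcing in MCF [13] and interference-limited radio precoding [14]. Raman noise is harder to treat because it is created independently at every point of the fiber, so no terminal has a clean copy of it. To our knowledge, the part of it that can be cancelled has not been determined.

In this paper we determine that part. The noise that must remain is set by the crosstalk between *two independent scattering points*, whereas the usual formulas involve the crosstalk between a scattering point and a fiber end. We construct terminals that reach this floor, prove a matching lower bound, and evaluate the gain for the link of Ref. [1].

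## 2. Multicore fiber characterization

The fiber has length $L$ and $D$ single-mode cores, giving $2D$ modes at each frequency. Core 0 is reserved for QKD, from Alice at $z=0$ to Bob at $z=L$. We use the field-level version of the coupled-power description [5,6], with three assumptions.

1. Propagation is linear, and at each frequency all cores have the same loss. The transfer matrix is then a scalar times a unitary. The unitary is arbitrary and may include skew, birefringence, splices and fan-out crosstalk.
2. Each core emits unpolarized thermal Raman light in proportion to the data power it holds. Emission is independent between cores and between positions.
3. The data are stationary. Stimulated Raman scattering, Kerr mixing and Rayleigh backscatter are neglected.

We cut the spectrum into slices over which the transfer matrix is constant. The label $q$ denotes a quantum slice and $k$ a data slice travelling in either direction. The label $i$ stands for either.

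Let $U_i(z)$ be the unitary from the launch port of slice $i$ to position $z$, and let $E_j$ project onto the two polarizations of core $j$. The launch modes that occupy core $j$ at $z$ have the projector

$$\Pi_{ji}(z)=U_i(z)^\dagger E_jU_i(z).$$

We write $\Pi_i=\Pi_{0i}$. The crosstalk between two points is the fraction of unpolarized light in core 0 at one point that lies in the other cores at the second:

$$X_i(z,z')=1-\tfrac12\mathrm{Tr}[\Pi_i(z)\Pi_i(z')]=\tfrac14\|\Pi_i(z)-\Pi_i(z')\|^2. \tag{1}$$

Here $\|\cdot\|$ is the Hilbert–Schmidt norm. Let $\varepsilon$ be the largest value of $X_i$ over all slices and points, including the terminals. The forward leakage reported in Ref. [1], corrected for loss, suggests that $\varepsilon$ is of order $10^{-4}$.

Slice $k$ has launch power $P_k$ per loaded core. Its attenuation factor $\ell_k(z)$ is $e^{-\alpha_kz}$ for co-propagation and $e^{-\alpha_k(L-z)}$ for counter-propagation. Let $\rho_k$ be the number of Raman photons it creates per mode at the quantum frequency, per unit length and power. Define

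$$W_k(z)=\rho_kP_k\ell_k(z)e^{-\alpha_q(L-z)},\qquad N_k=\int_0^L W_k\,dz,\qquad N=\sum_kN_k .$$

Thus $N$ is the noise per mode at the output of an isolated, loaded core. The probability densities

$$w_k=W_k/N_k,\qquad w_q=\sum_kW_k/N$$

describe where that noise originates.

Following Ref. [1], we distinguish *leakage* at the data wavelength from *Raman crosstalk*. The latter has two routes [5]. Data light may leak into core 0 and scatter there, or it may scatter in a data core and then leak. We reduce the first route at the data transmitter and the second at Bob.

## 3. QKD/data spatial multiplexing setup

Each data transmitter loads $2D-2$ orthogonal modes with equal power. It leaves empty a two-dimensional subspace with projector $Q_k$.

Bob passes all the cores through a passive combiner and sends two output modes to his QKD receiver. Propagated back to $z=0$, these modes have the projector $R$. Core-by-core operation is the choice $Q_k=\Pi_k(z_k)$ and $R=\Pi_q(L)$, where $z_k$ is the launch end of slice $k$.

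Define

$$u_{jk}(z)=\tfrac12\mathrm{Tr}[\Pi_{jk}(z)Q_k],\qquad r_j(z)=\tfrac12\mathrm{Tr}[\Pi_{jq}(z)R].$$

Both are probability distributions over the cores. Slice $k$ has power $P_k\ell_k(1-u_{jk})$ in core $j$. The covariance of the output noise, propagated back by $U_q(L)$, is therefore

$$Y=\sum_k\int_0^L W_k(z)\sum_j[1-u_{jk}(z)]\,\Pi_{jq}(z)\,dz. \tag{2}$$

Bob receives, per mode, the noise

$$n=\tfrac12\mathrm{Tr}[RY]=\sum_kN_k\int_0^L w_k\Big(1-\sum_ju_{jk}r_j\Big)dz. \tag{3}$$

Put $a_k=1-u_{0k}$, which is the relative data power in core 0, and $b=1-r_0$. Since $0\le\sum_{j\ne0}u_{jk}r_j\le a_kb$,

$$a_k+b-2a_kb\;\le\;1-\sum_ju_{jk}r_j\;\le\;a_k+b. \tag{4}$$

For core-by-core operation, $a_k=X_k(z,z_k)$ and $b=X_q(z,L)$. The noise then lies between $(1-2\varepsilon)n_{\rm c}$ and $n_{\rm c}$, where

$$n_{\rm c}=N\!\int w_q(z)X_q(z,L)\,dz+\sum_kN_k\!\int w_k(z)X_k(z,z_k)\,dz. \tag{5}$$

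Our terminals are built from the matrices

$$M_i=\int_0^L w_i(z)\,\Pi_i(z)\,dz .$$

Let $R_i$ project onto the two leading eigenvectors of $M_i$, which we call the *quiet modes*. We set $R=R_q$ and $Q_k=R_k$.

In practice, the data transmitter adds a weak filtered copy of the data to core 0. Bob adds a weak filtered copy of the other cores' outputs to the output of core 0. Both devices can sit outside the trusted equipment. They then belong to the untrusted channel, and existing security proofs apply unchanged.

The quiet modes can be found from the fiber ends. Bob's best choice is the lowest eigenspace of the noise covariance that he measures at the output.

To find $M_k$, launch a probe at the quantum frequency into core 0 from Bob's end. Its power varies as $e^{-\alpha_q(L-z)}$. The Raman light that it creates in slice $k$ reaches that slice's transmitter with attenuation $\ell_k(z)$. By reciprocity, the covariance of this light is proportional to the complex conjugate of $M_k$, up to $O(\varepsilon)$ from the probe's own crosstalk.

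A lossy fan-out with invertible transfer matrix $T$ can also be accommodated. The data transmitter predistorts by $T^{-1}$. Bob composes his combiner with $T^{-1}$ and scales the result to make it passive, which attenuates signal and noise equally.

## 4. Results and discussion

Define half the mean crosstalk between two independent scattering points,

$$\delta_i=\tfrac12\iint w_i(z)w_i(z')X_i(z,z')\,dz\,dz',$$

and the noise level

$$n_*=N\delta_q+\sum_kN_k\delta_k. \tag{6}$$

**Theorem 1.** For every fiber satisfying assumptions 1–3, the following hold.

(a) The quiet modes give $n\le(1+4\varepsilon)n_*$, with $a_k(z)\le4\varepsilon$ and $b(z)\le4\varepsilon$ everywhere.

(b) Take any $Q_k$ that keep core 0 dark, in the sense that $a_k(z)\le\bar a\le\frac12$ for all $k$ and $z$. Then every $R$ gives $n\ge(1-2\bar a)n_*$.

*Proof.* Fix a slice and drop its index. For a rank-two projector $S$, let

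$$c(S)=\int w\,\big(1-\tfrac12\mathrm{Tr}[\Pi(z)S]\big)\,dz=1-\tfrac12\mathrm{Tr}[MS].$$

The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $M$ lie in $[0,1]$ and sum to 2. By Ky Fan's maximum principle [15], the quiet modes minimize $c$. The minimum $c_*$ satisfies

$$2c_*=\sum_{l\le2}(1-\lambda_l)=\sum_{l>2}\lambda_l. \tag{7}$$

Equation (1) gives $\mathrm{Tr}M^2=2-4\delta$. Hence

$$4\delta=\sum_l\lambda_l(1-\lambda_l)=4c_*-\sum_{l\le2}(1-\lambda_l)^2-\sum_{l>2}\lambda_l^2 .$$

By Eq. (7), each of the last two sums lies between 0 and $4c_*^2$. Thus $\delta\le c_*\le\delta+2c_*^2$.

The average of $c(\Pi(z'))$ over $w(z')$ is $2\delta$, so $c_*\le2\delta\le\varepsilon$. Combining these inequalities gives

$$\delta\le c_*\le\delta+8\delta^2\le(1+4\varepsilon)\delta. \tag{8}$$

Equations (3) and (4) give

$$\sum_kN_kc_k(Q_k)+(1-2\bar a)Nc_q(R)\;\le\; n\;\le\;\sum_kN_kc_k(Q_k)+Nc_q(R).$$

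With Eq. (8), this proves both bounds on $n$.

For the pointwise bounds, note that $a_k(z)=\frac14\|\Pi_k(z)-Q_k\|^2$. Its weighted mean is $c_*\le\varepsilon$, so $a_k(z')\le\varepsilon$ at some $z'$. The triangle inequality gives $\sqrt{a_k(z)}\le\sqrt{X_k(z,z')}+\sqrt{a_k(z')}\le2\sqrt\varepsilon$. The same argument applies to $b$. ∎

For $\varepsilon\sim10^{-4}$ and $\bar a=4\varepsilon$, the two bounds differ by a fraction of a percent. Since $b(0)\le4\varepsilon$, Alice can keep launching into core 0 at negligible extra loss. The data retain their power and their number of modes.

The optimum tolerates errors. Let $S_*$ be the quiet-mode projector, which commutes with $M$. Since $0\le M\le1$,

$$c(S)-c_*\le\tfrac12\mathrm{Tr}[MS_*(1-S)S_*]\le\tfrac14\|S-S_*\|^2 .$$

Calibration errors therefore enter only quadratically.

We next allow arbitrary quantum operations at the terminals. A thermal-loss channel with transmittance $\eta$ and $y$ added photons per mode is entanglement breaking exactly when $y\ge\eta$ [16]. It has positive secret-key capacity exactly when $y<\eta$ [8].

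**Theorem 2.** Let $\eta=e^{-\alpha_qL}$, let the data be launched as in Theorem 1(b), and suppose that $(1-\bar a-2\varepsilon)N\ge\eta$. Then, for key distribution, the whole MCF in slice $q$ is equivalent to two thermal-loss channels of transmittance $\eta$. Their added noises $y_1\le y_2$ satisfy $\frac12(y_1+y_2)\ge(1-2\bar a)n_*$. Key can be generated if and only if $y_1<\eta$.

The hypothesis says that a loaded core is too noisy for QKD, which is the regime in which a separate core is needed.

*Proof.* The loss is the same for all modes. Passive unitaries at the two ends that undo $U_q(L)$ and diagonalize $Y$ therefore split the link into $2D$ independent thermal-loss channels. Their added noises are the eigenvalues $y_1\le y_2\le\dots$ of $Y$. Ky Fan's principle gives $\frac12(y_1+y_2)=\min_Rn$, which Theorem 1(b) bounds from below.

Since $\sum_ju_{jk}\Pi_{jq}\le\Pi_q+\bar a$, Eq. (2) gives $Y\ge N(1-\bar a-M_q)$. By Eq. (7), the third largest eigenvalue of $M_q$ is at most $2c_*\le2\varepsilon$. Hence $y_3\ge(1-\bar a-2\varepsilon)N\ge\eta$.

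The other $2D-2$ channels are thus entanglement breaking. Each can be replaced by a measurement, a public message and a state preparation, so they add nothing to the key capacity. The last statement follows from Refs. [8,16]. ∎

We now compare with core-by-core operation in a uniform fiber, keeping terms of first order in the crosstalk. The mean of $X_i(z,z')$ is $h_i|z-z'|$, where $h_i$ is the total power-coupling coefficient of core 0 [17]. Let $F_i(z)=\int_0^zw_i$. Two independent scattering points lie on opposite sides of $z$ with probability $2F_i(1-F_i)$, so the mean noises are

$$\bar n_*=Nh_q\!\int_0^L\! F_q(1-F_q)\,dz+\sum_kN_kh_k\!\int_0^L\! F_k(1-F_k)\,dz, \tag{9}$$

$$\bar n_{\rm c}=Nh_q\!\int_0^L\! F_q\,dz+\sum_{\rm co}N_kh_k\!\int_0^L\!(1-F_k)\,dz+\sum_{\rm counter}N_kh_k\!\int_0^L\! F_k\,dz. \tag{10}$$

Equation (10) is the coupled-power prediction. For equal attenuation and coupling at the two wavelengths, it agrees to first order with the formulas of Cai et al. [5].

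The factor $F(1-F)$ has a simple meaning. A coupling event passes into core 0 the fraction $F$ of the noise that was created upstream. The output of the data core contains that noise together with the downstream fraction $1-F$. Subtracting this output with weight $v$ leaves $F(1-v)^2+(1-F)v^2$, whose minimum is $F(1-F)$.

For one-way traffic with attenuation $\alpha_d$ and coupling $h_d$, the density is $w\propto e^{sz/L}$. Here $s=(\alpha_q-\alpha_d)L$ for co-propagation and $s=(\alpha_q+\alpha_d)L$ for counter-propagation. Integration gives

$$I=\frac1L\int F\,dz=\frac1s-\frac1{e^s-1},\qquad J=\frac1L\int F(1-F)\,dz=\frac{\sinh s-s}{2s(\cosh s-1)} .$$

The gain $G=\bar n_{\rm c}/\bar n_*$ is

$$G_{\rm co}=\frac{h_qI+h_d(1-I)}{(h_q+h_d)J},\qquad G_{\rm counter}=\frac IJ. \tag{11}$$

Both gains exceed 2 at every length. Indeed,

$$I-2J=\frac{\coth(s/2)-2/s}{e^s-1}>0,$$

and replacing $s$ by $-s$ gives $1-I>2J$. At $s=0$ we have $I=\frac12$ and $J=\frac16$, so $G_{\rm co}=3$. If $\alpha_q>\alpha_d$ and $h_d>0$, then $G_{\rm co}$ grows linearly with $L$ at large $L$.

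For the 53 km, 12.4 dB fiber of Ref. [1], counter-propagation has $s=5.71$, $I=0.1718$ and $J=0.0848$. With equal power in both directions in every outer core, co-propagating data cause the share

$$f=\frac{\alpha Le^{-\alpha L}}{\alpha Le^{-\alpha L}+\frac12(1-e^{-2\alpha L})}=0.248$$

of $N$. Half the mean distance between a co-propagating and a counter-propagating scattering point, in units of $L$, is $J_\times=\frac14-\frac{1-2I}{2s}=0.1925$. Equations (9) and (10) then give

$$\frac{\bar n_*}{NhL}=\Big[\frac{f^2}6+2f(1-f)J_\times+(1-f)^2J\Big]+\Big[\frac f6+(1-f)J\Big],\qquad \frac{\bar n_{\rm c}}{NhL}=f+2(1-f)I .$$

Table 1. Mean Raman noise in units of $Nh_dL$. The first three rows take $h_q=h_d$ and $\alpha_q=\alpha_d$. The last row illustrates an O-band quantum channel, with $h_q\ll h_d$ and 0.12 dB/km of extra loss.

| Traffic | Core by core | Quiet modes | Gain $G$ |
|---|---|---|---|
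| Co-propagating, any length | 1 | 1/3 | 3 |
| Counter-propagating, 53 km | 0.344 | 0.170 | 2.03 |
| Bidirectional, 53 km | 0.506 | 0.235 | 2.15 |
| Co-propagating, O-band, 100 km | 0.705 | 0.133 | 5.3 |

The noise is proportional to the launch power. Any key-rate curve computed from the transmittance and the mean noise, as in Refs. [1,5], therefore moves to powers higher by the factor $G$. On the link of Ref. [1], a budget of 1 W per direction becomes 2.15 W at the same key rate.

No change of QKD protocol can reproduce this gain. In the mean-noise description, core-by-core operation is entanglement breaking once $\bar n_{\rm c}\ge\eta$. The quiet modes still yield key up to $G$ times that power, although no single core does. In either scheme a narrowband system can do better than the mean by tracking a crosstalk fade. Theorems 1 and 2 hold for each slice separately and cover that case.

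Two further benefits follow. First, fan-out crosstalk contributes to Eq. (5) but not to Eq. (6), because it does not lie between two scattering points. It is removed entirely, so the gain exceeds Table 1 when fan-outs dominate.

Second, co-propagating data can share the quantum wavelength. Launch the quantum signal in $R_q$ and the data in its orthogonal complement. Unitarity then makes the leakage into Bob's modes exactly zero, which removes the in-band noise term of Ref. [7]. This is ordinary zero-forcing, but it uses the same modes that minimize the Raman noise.

The bound of Theorem 1(b) can be passed by giving up data modes. We show this to first order for co-propagation with $\alpha_q=\alpha_d$, in a 7-core fiber whose center couples equally to the six outer cores.

In the standard random-coupling model, the amplitude transferred from the 12 outer modes to core 0 is a $2\times12$ matrix $B(z)$. Its entries are independent complex Brownian motions of variance $h_dz/12$. Expand it as

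$$B(z)=B_0+\sum_{l\ge1}\sqrt2\cos(l\pi z/L)\,B_l .$$

For $l\ge1$, integration by parts gives

$$B_l=-\frac1{l\pi}\int_0^L\sqrt2\sin(l\pi z/L)\,dB(z).$$

The sines are orthogonal, so these matrices are independent, with entry variance $h_dL/(12\pi^2l^2)$.

The transmitter cancels $B_0$ by its injection into core 0. It also confines the data to the common kernel of $B_1,\dots,B_m$, which has dimension $12-2m$ and is independent of the remaining $B_l$. On average, each outer core then holds the fraction $1-m/6$ of its former power. Taking the coupling at the quantum and data frequencies to be independent, and keeping Bob's combiner as before, we obtain

$$\bar n=\Big(1-\frac m6\Big)NL\Big[\frac{h_q}6+h_d\sum_{l>m}\frac1{\pi^2l^2}\Big]. \tag{12}$$

Switching off $m$ outer cores leaves the same number of data modes but gives $(1-m/6)NL(h_q+h_d)/2$. Relative to that, Eq. (12) suppresses the first Raman route by 7.65, 12.5 and 17.4 for $m=1,2,3$. For $h_q=h_d$, the total gain is 4.3 with five cores' worth of data. This variant needs joint detection of the data modes, and we do not claim that it is optimal.

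Our results have not been tested experimentally and do not set a throughput record. The terminals must follow the drift of the crosstalk, using filters whose memory spans the intercore skew. We have not analyzed that tracking. At watt-level powers stimulated Raman scattering will modify our figures, as it will the linear estimates with which we compare. Operation at a shared wavelength will also be limited by Kerr distortion.

## 5. Conclusion

The Raman noise in the quantum core of an MCF is not the lowest noise available to QKD in that fiber. With equally loaded data modes, the lowest noise is given by Eq. (6), and passive mixing at the terminals attains it. Compared with core-by-core operation in a uniform fiber, this raises the tolerable data power threefold for co-propagating traffic at nearby wavelengths and more than twofold for counter-propagating traffic. The fiber, the QKD protocol and its security proof stay the same.
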